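\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\kmin}{\kappa_{min}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title{Minimal Toeplitz kernels and the backward shift on the Smirnov class}
\author{Claude}
\date{Autonomous unpublished manuscript}

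\begin{document}
\maketitle

\begin{abstract}
For $1<p<\infty$ we show that every subset of the vector-valued Hardy space $H^p(\D,\C^n)$ lies in a smallest kernel of a Toeplitz operator with $n$-by-$n$ symbol, and we construct such a symbol. We find the exact number of maximal functions needed to determine a non-zero Toeplitz kernel $K$: it is $\dim K(0)$ if $K$ has a unitary-valued symbol, and $\dim K(0)+1$ otherwise. We then prove Aleksandrov's conjecture describing all closed backward shift invariant subspaces of the Smirnov class, and we express scalar minimal kernels in terms of this description.
\end{abstract}

\section{Introduction}
This paper answers three related questions. Is every set of vector-valued Hardy functions contained in a smallest Toeplitz kernel? How many functions does it take to determine a given Toeplitz kernel? What are the closed subspaces of the Smirnov class that are invariant under the backward shift?

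Fix $1<p<\infty$, and let $P$ be the Riesz projection, acting entrywise. An $n$-by-$n$ matrix $G$ with entries in $L^\infty(\T)$ defines the Toeplitz operator $T_Gf=P(Gf)$ on $H^p(\D,\C^n)$. Thus $f\in\ker T_G$ exactly when the entries of $Gf$ lie in $\ol{H^p_0}=\ol{zH^p}$. A space $K=\ker T_G$ is called a \emph{Toeplitz kernel}, and $G$ is called a symbol for $K$. If there is a smallest Toeplitz kernel containing a set $E$, it is the \emph{minimal kernel} of $E$, written $\kmin(E)$.

Minimal kernels were introduced by C\^amara and Partington \cite{CP14}. They proved existence for one scalar function and for one rational vector-valued function, and asked about general closed subspaces. O'Loughlin \cite[Theorem 2.3]{OL} proved existence for any one element of $H^p(\D,\C^n)$, and in \cite[Sections 4 and 5]{OL} treated pairs of elements for $n=1$ and $n=2$. Minimal kernels of various special subspaces of the scalar Hardy space are found in \cite{CMP,CPpaired,LP}. In section 2 we prove existence, and give a symbol, for every set $E$ and every $n$. In particular, any intersection of Toeplitz kernels is a Toeplitz kernel.

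If $K=\kmin(\phi_1,\dots,\phi_k)$, then $\phi_1,\dots,\phi_k$ is a \emph{maximal $k$-tuple} for $K$, or a \emph{maximal function} when $k=1$. Every non-zero proper scalar Toeplitz kernel has a maximal function \cite{CP14}; see \cite{CCD1,CCD2} for recent work on these functions, and \cite{CP20} for matricial kernels of scalar type. For $p=2$, \cite[Theorem 3.10]{OL} decides which matricial kernels have a maximal function, and \cite[Section 3.1]{OL} asks how large $k$ has to be in general. Section 3 gives the exact answer for all $n$ and $p$. The optimal bound in terms of $n$ alone is $n+1$.

It was shown in \cite{OL} that the minimal kernel of two scalar functions is governed by the backward shift on the Smirnov class $N^+$. The invariant subspaces of the backward shift on $H^2$ are the model spaces \cite{DSS}, and those on $H^q$, $0<q<1$, were described by Aleksandrov \cite{A79} (see also \cite{CR}). For $N^+$, Aleksandrov conjectured a description by an inner function, a closed subset of $\T$ and a multiplicity function \cite[Problem 11.15]{HN}. The conjecture is recorded as unproved in \cite[Conjecture 4.1]{OL}, and we know of no later solution. We prove it in section 4, which is independent of sections 2 and 3. Section 5 connects it with minimal kernels.

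\subsection{Notations and convention}
We identify functions of bounded type with their boundary values. The facts below are standard; see \cite{CR,Garnett} for the scalar theory and \cite{KK,NF} for the matrix theory.
\begin{itemize}
\item $m$ is normalised Lebesgue measure on $\T$, $\Po[u]$ is the Poisson integral of $u$, and $Bf=(f-f(0))/z$ is the backward shift. We write $f=f^if^o$ for the inner--outer factorisation.

\item $N$ is the field of quotients of $H^\infty$, and $N^+$ is the ring of quotients with outer denominator. Outer functions are invertible in $N^+$, and $N^+\cap L^q=H^q$. If $f\in N$ is non-zero then $\log|f|\in L^1$. If $f\in N^+$ then
\begin{equation}\label{smirnov}
\log^+|f|\le \Po[\log^+|f|]\quad\text{in }\D .
\end{equation}

\item $\log L$ is the topological algebra of measurable functions on $\T$ with $\log(1+|f|)\in L^1$, with the metric $\rho(f,g)=\int\log(1+|f-g|)\,dm$. Convergence in any $L^q$, $q>0$, implies convergence in $\log L$. The closure of the analytic polynomials in $\log L$ is $N^+$, and convergence in $N^+$ implies locally uniform convergence in $\D$.

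\item An $r$-by-$s$ matrix $\Theta$ over $H^\infty$ is inner if $\Theta^*\Theta=I_s$ a.e.\ on $\T$. We allow $s=0$. A square matrix $O$ over $H^\infty$ is outer if $\det O$ is outer, in which case $O^{-1}$ has entries in $N^+$. A square matrix over $H^\infty$ with non-zero determinant factors as $VO$, with $V$ and $O$ square, $V$ inner and $O$ outer.
\end{itemize}

\section{Minimal kernel of a subset of $H^p(\D,\C^n)$}
We need the Beurling--Lax theorem in the following well-known form.

\begin{lem}\label{BL}
Every closed $N^+$-submodule $\M$ of $(N^+)^r$ equals $\Theta(N^+)^s$ for some $0\le s\le r$ and some $r$-by-$s$ inner matrix $\Theta$.
\end{lem}
\begin{proof}
The space $\M\cap H^2(\D,\C^r)$ is closed in $H^2(\D,\C^r)$ and shift invariant, so it equals $\Theta H^2(\D,\C^s)$. Every element of $\M$ can be brought into this space by multiplying by a scalar outer function.
\end{proof}

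If $E\subseteq\{0\}$ then $\kmin(E)=\ker T_{I_n}=\{0\}$. Otherwise let $r\ge1$ be the dimension over the field $N$ of the span of $E$ in $N^n$. We call $r$ the \emph{rank} of $E$. Choose $r$ elements of $E$ that are independent over $N$, and let $\Phi$ be the $n$-by-$r$ matrix having them as columns. Each $f\in E$ is $\Phi c_f$ for a unique $c_f\in N^r$. Put
\begin{equation}\label{module}
\M=\{a\in(N^+)^r:\ c_f^*a\in N^+\text{ for all }f\in E\}.
\end{equation}
The entries of $c_f^*$ lie in $\log L$, so $\M$ is a closed submodule. Write $\M=\Theta(N^+)^s$ as in Lemma \ref{BL}.

Append $n-r$ standard basis vectors to $\Phi$ to obtain a matrix invertible over $N$. Let $L$ consist of the first $r$ rows of its inverse. Let $Z$ consist of the remaining rows, multiplied by a common denominator so that the entries lie in $H^\infty$. Then $L\Phi=I_r$, and a vector $f\in N^n$ satisfies $Zf=0$ if and only if $f=\Phi Lf$. Finally let $u$ be outer with $|u|=(1+\|L\|)^{-1}$ on $\T$.

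\begin{thm}\label{main}
Every set $E\subseteq H^p(\D,\C^n)$ has a minimal kernel. If $E\not\subseteq\{0\}$ then, with the notation above,
\begin{equation}\label{formula}
\kmin(E)=\ker T_G=\big\{\Phi c\in H^p(\D,\C^n):\ c\in N^r,\ \Theta^*c\in\ol{N^+}^{\,s}\big\},
\end{equation}
where $G$ is the bounded $n$-by-$n$ symbol
\[
G=\begin{pmatrix}\ol{zu}\,\Theta^*L\\ 0_{(r-s)\times n}\\ Z\end{pmatrix}.
\]
\end{thm}
\begin{proof}
Let $f\in H^p(\D,\C^n)$. The entries of $Zf$ lie in $H^p$, so they lie in $\ol{H^p_0}$ only if $Zf=0$, that is, if $f=\Phi c$ with $c=Lf$. For such $f$ the first block of $Gf$ is $\ol{zu}\,\Theta^*c$, which has entries in $L^p$. As $u$ is outer, these entries lie in $\ol{H^p_0}$ if and only if $\Theta^*c\in\ol{N^+}^{\,s}$. This proves the second equality in \eqref{formula}. The columns of $\Theta$ belong to $\M$, so $E\subseteq\ker T_G$.

Now suppose $E\subseteq\ker T_H$, and let $h$ be a row of $H$. The columns of $\Phi$ lie in $E$, so $h\Phi=\ol z a^*$ with $a\in H^p(\D,\C^r)$. For $f\in E$ we have $\ol z a^*c_f=hf\in\ol{H^p_0}$. Hence $a\in\M$, say $a=\Theta b$ with $b\in(N^+)^s$. For any $f=\Phi c\in\ker T_G$ it follows that
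\[
hf=\ol z\,b^*(\Theta^*c)\in\ol{zN^+}\cap L^p=\ol{H^p_0}.
\]
Thus $\ker T_G\subseteq\ker T_H$.
\end{proof}

\begin{cor}
The intersection of any family of Toeplitz kernels in $H^p(\D,\C^n)$ is a Toeplitz kernel.
\end{cor}
\begin{proof}
The minimal kernel of the intersection lies in every member of the family.
\end{proof}

If $E$ consists only of the columns of $\Phi$, then $\M=(N^+)^r$ and we may take $\Theta=I_r$. This gives the next corollary. Its case $r=1$ is the kernel found in \cite[Theorem 2.3]{OL}, and its case $r=n=2$ is \cite[Theorem 5.1]{OL}. The last step of the proof above also comes from these results.

\begin{cor}\label{indep}
If $\phi_1,\dots,\phi_r\in H^p(\D,\C^n)$ are independent over $N$, then
\[
\kmin(\phi_1,\dots,\phi_r)=\big(\phi_1\ol{N^+}+\dots+\phi_r\ol{N^+}\big)\cap H^p(\D,\C^n),
\]
and this kernel has a symbol $G$ with $\log|\det G|\in L^1$.
\end{cor}

\section{Maximal tuples for $\ker T_G$}
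For a non-zero Toeplitz kernel $K$ let $K(0)=\{f(0):f\in K\}$, and let $\mu(K)$ be the least cardinality of a set $E$ with $\kmin(E)=K$.

\begin{lem}\label{rank}
The rank $r$ of $K$ equals $\dim K(0)$.
\end{lem}
\begin{proof}
Functions with independent values at $0$ are independent over $N$, so $\dim K(0)\le r$. Among the $n$-by-$r$ matrices $\Phi$ whose columns lie in $K$ and are independent over $N$, choose one for which the common order of vanishing at $0$ of the $r$-by-$r$ minors is least. Suppose $\Phi(0)$ has rank less than $r$. After a constant invertible column operation, some column vanishes at $0$. Dividing this column by $z$ keeps it in $K$ and lowers the order, a contradiction.
\end{proof}

\begin{lem}\label{exp}
If $b_0,\dots,b_d\in N^+$ and $\sum_{j=0}^d b_je^{j/z}=0$ a.e.\ on $\T$, then every $b_j$ is zero.
\end{lem}
\begin{proof}
By Privalov's uniqueness theorem the identity holds for $0<|z|<1$. If $b_l$ were the last non-zero coefficient, we would have $b_l(t)=O(e^{-1/t})$ as $t\to0^+$. This is impossible for a non-zero function analytic at $0$.
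\end{proof}

We can now compute $\mu(K)$. The extra function $\psi_0$ in the proof is suggested by the cyclicity of $e^z$ for $B$ \cite{DSS}, and by the Jordan model of Sz.-Nagy and Foia\c{s} for contractions with unequal defect indices \cite{NF74}.

\begin{thm}\label{count}
Let $K\subseteq H^p(\D,\C^n)$ be a non-zero Toeplitz kernel and let $r=\dim K(0)$. Let $\Phi$, $\Theta$ and $s$ be as in Theorem \ref{main} for $E=K$. The following are equivalent.
\begin{enumerate}
\item $\mu(K)=r$.
\item $K$ has a symbol that is unitary a.e.
\item $K$ has a symbol that is invertible on a set of positive measure.
\item $s=r$.
\end{enumerate}
If they hold, the columns of $\Phi\Theta$ are a maximal $r$-tuple for $K$. If they fail, then $\mu(K)=r+1$.
\end{thm}
\begin{proof}
By \eqref{formula} a set has the same rank as its minimal kernel. So by Lemma \ref{rank} we have $\mu(K)\ge r$, and any maximal $r$-tuple is independent over $N$.

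$1\Rightarrow2$. Corollary \ref{indep} gives a symbol $G$ for $K$ with $\log|\det G|\in L^1$. By the Wiener--Masani theorem \cite{WM}, a bounded positive matrix function whose determinant has integrable logarithm equals $O^*O$ for some outer matrix $O$. Apply this to $GG^*$. Then $U=(O^*)^{-1}G$ is unitary a.e. Both $O^*$ and its inverse have entries in $\ol{N^+}$, so $\ker T_U=\ker T_G$.

$2\Rightarrow3$ is trivial.

$3\Rightarrow4$. Let $H$ be such a symbol. Then $H\Phi$ has rank $r$ on a set of positive measure. By the proof of Theorem \ref{main} each row of $H\Phi$ has the form $\ol z b^*\Theta^*$, so $s\ge r$.

$4\Rightarrow1$. Here $\Theta$ is unitary on $\T$, so \eqref{formula} reads $K=\Phi\Theta\,\ol{N^+}^{\,r}\cap H^p(\D,\C^n)$. Apply Corollary \ref{indep} to the columns of $\Phi\Theta$.

It remains to construct a maximal $(r+1)$-tuple when $d=r-s\ge1$. Append $d$ standard basis vectors to $\Theta$ to obtain a square matrix with non-zero determinant, and factor this matrix as $VO$ with $V$ inner and $O$ outer. Let $A$ consist of the first $s$ columns of $O$, so that $\Theta=VA$. Put $\Psi=\Phi V$. Since $\Theta^*V=A^*$, formula \eqref{formula} becomes
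\begin{equation}\label{newK}
K=\big\{\Psi c\in H^p(\D,\C^n):\ c\in N^r,\ A^*c\in\ol{N^+}^{\,s}\big\}.
\end{equation}
In particular the columns $\psi_1,\dots,\psi_r$ of $\Psi$ lie in $K$. Let $Y$ consist of the last $d$ rows of the adjugate of $O$. As $O$ is invertible over $N^+$,
\begin{equation}\label{kerY}
\{a\in(N^+)^r:Ya=0\}=A(N^+)^s .
\end{equation}
Define
\[
x=(e^z,e^{2z},\dots,e^{dz})^T,\qquad c_0=P(Y^*x),\qquad \psi_0=\Psi c_0 .
\]
The function $c_0$ is bounded, because its Taylor coefficients satisfy
\[
\sum_{j\ge0}\|\hat c_0(j)\|\le\|Y\|_\infty\sum_{l\ge0}(l+1)\|\hat x(l)\|<\infty .
\]
Write $c_0=Y^*x-\ol y$ with $y\in H^2(\D,\C^r)$. Since $YA=0$ we have $A^*c_0=-A^*\ol y\in\ol{N^+}^{\,s}$, and so $\psi_0\in K$.

Suppose $\psi_0,\dots,\psi_r\in\ker T_H$, and let $h$ be a row of $H$. Then $h\Psi=\ol za^*$ with $a\in(N^+)^r$, and $h\psi_0\in\ol{H^p_0}$ gives $c_0^*a\in N^+$. Therefore
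\[
\sum_{j=1}^d e^{j/z}(Ya)_j=x^*Ya=c_0^*a+y^Ta\in N^+ .
\]
Lemma \ref{exp} gives $Ya=0$, so by \eqref{kerY} we have $a=Ab$ with $b\in(N^+)^s$. For $f=\Psi c$ as in \eqref{newK} we obtain $hf=\ol zb^*(A^*c)\in\ol{zN^+}\cap L^p=\ol{H^p_0}$. Hence $K\subseteq\ker T_H$, and $K=\kmin(\psi_0,\dots,\psi_r)$.
\end{proof}

The second part of the next corollary was proved for $p=2$ in \cite[Theorem 3.10]{OL}.

\begin{cor}
Let $K\subseteq H^p(\D,\C^n)$ be a non-zero Toeplitz kernel.
\begin{enumerate}
\item $\mu(K)\le n+1$. For each $1\le r\le n$, both values $r$ and $r+1$ of $\mu(K)$ occur among kernels with $\dim K(0)=r$.
\item $K$ has a maximal function if and only if $\dim K(0)=1$ and $K$ is not shift invariant.
\end{enumerate}
\end{cor}
\begin{proof}
If $z^jf\in\ker T_H$ for all $j\ge0$, then $Hf=0$. So every symbol for a non-zero shift invariant kernel is singular a.e. In particular the kernel $H^p(\D,\C^r)\oplus\{0\}$ has $\mu=r+1$, while $\C^r\oplus\{0\}$ has the unitary symbol $\ol zI_r\oplus I_{n-r}$ and so has $\mu=r$. For the second part it remains to note that if $r=1$ and $s=0$, then $K$ is shift invariant by \eqref{formula}.
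\end{proof}

When $\dim K(0)>1$, the extra function can be needed even though $K$ has no non-zero shift invariant subspace.

\begin{exmp}
Let $K$ have the symbol $\left(\begin{smallmatrix}1&e^{1/z}\\0&0\end{smallmatrix}\right)$. By Lemma \ref{exp}, no non-zero $f$ has $z^jf\in K$ for all $j\ge0$. The functions $f_j=(-P(z^je^{1/z}),z^j)^T$ lie in $K$, and $f_0(0),f_1(0)$ span $\C^2$. If $h=(h_1,h_2)$ is a row of any symbol for $K$, then $hf_j-(h_2-h_1e^{1/z})z^j\to0$ uniformly. Applying $P$ and taking $L^2$ norms gives $h_2=h_1e^{1/z}$. So every symbol for $K$ is singular a.e., and $\mu(K)=3$.
\end{exmp}

\section{Backward shift invariant subspaces of $N^+$}
For an inner function $\theta$, possibly constant, let
\[
\theta^*(N^+)=\{f\in N^+:\ f^\sharp:=\ol z\theta\ol f\in N^+\},\qquad
\sigma(\theta)=\{\zeta\in\ol\D:\liminf_{z\to\zeta}|\theta(z)|=0\}.
\]
Recall that $\theta$ continues analytically across $\zeta\in\T$ if and only if $\zeta\notin\sigma(\theta)$. We extend each $f\in\theta^*(N^+)$ to $\Omega_\theta=\D\cup\{\lambda:|\lambda|>1,\ \theta(1/\ol\lambda)\ne0\}$ by its pseudocontinuation
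\begin{equation}\label{pseudo}
f(\lambda)=\frac{\ol{f^\sharp(1/\ol\lambda)}}{\lambda\,\ol{\theta(1/\ol\lambda)}},\qquad|\lambda|>1 .
\end{equation}
The non-tangential limits of $f$ from the two sides of $\T$ agree a.e. By Privalov's theorem, any meromorphic continuation of $f$ across an arc of $\T$ agrees with \eqref{pseudo}.

For $\zeta\in\T$ let $\ord_\zeta f$ be the least integer $j\ge0$ such that $(z-\zeta)^jf$ continues analytically from $\D$ to a neighbourhood of $\zeta$. If there is none, put $\ord_\zeta f=\infty$.

Call $(\theta,F,k)$ \emph{admissible} if $\theta$ is inner, $F\subseteq\T$ is closed and contains $\sigma(\theta)\cap\T$, and $k:F\to\{1,2,\dots,\infty\}$ is infinite on $\sigma(\theta)\cap\T$ and at every non-isolated point of $F$. Set $k=0$ on $\T\setminus F$, and define
\[
\E(\theta,F,k)=\{f\in\theta^*(N^+):\ \ord_\zeta f\le k(\zeta)\text{ for all }\zeta\in\T\}.
\]
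The first sentence of the following theorem is Aleksandrov's conjecture.

\begin{thm}\label{alek}
The closed $B$ invariant subspaces of $N^+$, other than $N^+$ itself, are exactly the spaces $\E(\theta,F,k)$ with $(\theta,F,k)$ admissible. The triple is unique, up to a unimodular constant in $\theta$. Moreover $\E(\theta,F,k)$ is the closed linear span of the functions
\begin{equation}\label{gens}
B^j\theta\quad(j\ge1),\qquad (z-\zeta)^{-j}\quad(\zeta\in F,\ j\in\mathbb N,\ 1\le j\le k(\zeta)).
\end{equation}
\end{thm}

Although $N^+$ is not locally convex, it is a union of weighted Hilbert spaces, a point of view due to Helson \cite{Helson} and McCarthy \cite{McC}. We separate a function $f$ from an invariant subspace in one of these spaces and study the Cauchy transform of the separating functional, as is customary in weighted approximation \cite[Chapter VI]{Koosis} and for the backward shift \cite{ARR,CR}. The main point is the choice of the weight. It comes from Lemma \ref{majorant}, which dominates $f$ on a sawtooth region by a limit of rational functions with poles in $F$.

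We begin with two routine lemmas.

\begin{lem}\label{morera}
Let $f\in\theta^*(N^+)$ and $\zeta\in\T$.
\begin{enumerate}
\item If $(z-\zeta)^jf$ is bounded in $\Omega_\theta$ near $\zeta$, then $\ord_\zeta f\le j$.
\item If $\theta=1$ and $f$ is integrable on an open arc $J\ni\zeta$, then $\ord_\zeta f=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Morera's theorem, a function analytic on both sides of an arc is analytic across it if its dilates converge in $L^1$ of the arc to the same limit from both sides. In the first case the poles near $\zeta$ are removable and dominated convergence applies. In the second, \eqref{smirnov} and Jensen's inequality bound $|f|$ and $|f^\sharp|$ near $\zeta$ in $\D$ by a constant multiple of $\Po[1+|f|1_J]$. This gives the required uniform integrability.
\end{proof}

\begin{lem}\label{closed}
If $(\theta,F,k)$ is admissible, then $\E(\theta,F,k)$ is a proper closed $B$ invariant subspace of $N^+$, and it contains the functions \eqref{gens}.
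\end{lem}
\begin{proof}
It is proper because it omits $\theta$. It is invariant because $(Bf)^\sharp=zf^\sharp-\ol{f(0)}\theta$ and $\ord_\zeta Bf=\ord_\zeta f$. It contains \eqref{gens} because
\begin{equation}\label{sharps}
(B\theta)^\sharp=1-\ol{\theta(0)}\theta,\qquad \big((z-\zeta)^{-j}\big)^\sharp=(-\zeta)^jz^{j-1}\theta\,(z-\zeta)^{-j}.
\end{equation}
Let $f_l\in\E(\theta,F,k)$ converge to $f$ in $N^+$. Then $f_l^\sharp\to f^\sharp$ in $\log L$, so $f\in\theta^*(N^+)$. Suppose $k(\zeta)=j<\infty$. Choose a small disc $U$ about $\zeta$ that contains no other point of $F$, and such that $|\theta(1/\ol\lambda)|$ is bounded below for $\lambda\in U$, $|\lambda|>1$. The functions $(z-\zeta)^jf_l$ are analytic in $U$. By \eqref{smirnov} and \eqref{pseudo}, the area integrals of $\log^+|(z-\zeta)^jf_l|$ over $U$ are bounded. By subharmonicity these functions form a normal family, so $\ord_\zeta f\le j$.
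\end{proof}

\subsection{The parameters of an invariant subspace}
For a set $X\subseteq N^+$ define the closed ideal
\[
\I(X)=\{b\in N^+:\ \ol{zv}\,b\in N^+\text{ for all }v\in X\}.
\]
An inner function $\theta$ lies in $\I(X)$ exactly when $X\subseteq\theta^*(N^+)$. Throughout this subsection $\E\ne N^+$ is a closed $B$ invariant subspace. The fact that $\I(\E)\ne\{0\}$ is known from \cite{HN} (see \cite[Proposition 4.7]{OL}), but we need a more precise statement.

\begin{lem}\label{dual}
We have $\I(\E)=\theta N^+$ for an inner function $\theta$. If $f\in\theta^*(N^+)\setminus\E$ and $D\subseteq\E$ is countable, then there are $\alpha,\gamma\in H^2$ such that
\begin{enumerate}
\item $f\alpha+\ol{z^2f^\sharp\gamma}\in L^2$,
\item $v\alpha\in L^2$ and $v\gamma\in L^2$ for all $v\in D$,
\item $f\alpha\notin L^1$.
\end{enumerate}
\end{lem}
\begin{proof}
At first let $f$ be any element of $N^+\setminus\E$. As $N^+$ is separable we may enlarge $D=\{v_1,v_2,\dots\}$ to be dense in $\E$. Choose $\varepsilon_j>0$ with $\rho(\varepsilon_jv_j,0)\le2^{-j}$, and put
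\[
W=(1+|f|)\prod_j(1+\varepsilon_j|v_j|).
\]
Then $W\ge1$, $W\in\log L$, and $f/W$ and each $v_j/W$ are bounded. Convergence in $L^2(W^{-2}dm)$ implies convergence in $\log L$, so $\E_W=\{v\in\E:v/W\in L^2\}$ is a closed subspace of $L^2(W^{-2}dm)$. It is $B$ invariant, contains $D$ and omits $f$. Hence there is $g$ with $gW\in L^2$ and
\begin{equation}\label{separate}
\int zgf\,dm=1,\qquad\int zgv\,dm=0\quad(v\in\E_W).
\end{equation}
Note that $g$, $gf$ and $gv$ ($v\in D$) lie in $L^2$. Write $g=\alpha+\ol{z\beta}$ with $\alpha,\beta\in H^2$.

Let $v\in D$ have Taylor coefficients $\hat v(i)$. For $j\ge0$,
\[
0=\int zg\,B^{j+1}v\,dm=\widehat{gv}(j)-\sum_{i=0}^j\hat v(i)\,\hat\alpha(j-i).
\]
So $v\alpha=P(gv)\in H^2$, and therefore $v\,\ol{z\beta}=gv-P(gv)$. By \eqref{separate} also $\widehat{gv}(-1)=0$. Thus $v\,\ol{z\beta}\in\ol{z^2H^2}$, that is, $\ol{zv}\,\beta\in H^2$. By density, $\beta\in\I(\E)$.

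If $\beta=0$ then $gf=\alpha f\in H^2$, contradicting \eqref{separate}. So $\I(\E)\ne\{0\}$, and Lemma \ref{BL} gives $\I(\E)=\theta N^+$, where $\theta$ depends only on $\E$. Hence $\beta=\theta\gamma$ with $\gamma\in H^2$, and statement 2 holds.

Now assume $f\in\theta^*(N^+)$. Then $gf=f\alpha+\ol{z^2f^\sharp\gamma}$, which gives statement 1. If $f\alpha\in L^1$, then both $f\alpha$ and $f^\sharp\gamma$ lie in $N^+\cap L^1=H^1$. This makes $\int zgf\,dm=0$, a contradiction.
\end{proof}

We call $\theta$ from Lemma \ref{dual}, together with
\[
k(\zeta)=\sup_{v\in\E}\ord_\zeta v,\qquad F=\{\zeta\in\T:k(\zeta)>0\},
\]
the \emph{parameters} of $\E$.

\begin{lem}\label{param}
The parameters $(\theta,F,k)$ of $\E$ are admissible, $\E\subseteq\E(\theta,F,k)$, and $\E$ contains the functions \eqref{gens}.
\end{lem}
\begin{proof}
The inclusion is clear from the definitions. By statement 3 of Lemma \ref{dual}, every bounded element of $\theta^*(N^+)$ lies in $\E$. So $B\theta\in\E$. At a point of $\sigma(\theta)\cap\T$ the bounded function $B\theta$ has neither an analytic continuation nor a pole, so $k=\infty$ there.

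Let $v\in\E$ and $\lambda\in\Omega_\theta$, and put $f=(v-v(\lambda))/(z-\lambda)\in N^+$. Then
\[
f^\sharp=\frac{zv^\sharp-\ol{v(\lambda)}\theta}{1-\ol\lambda z}\in N^+,
\]
since for $|\lambda|>1$ the numerator vanishes at $1/\ol\lambda$ by \eqref{pseudo}. If $\alpha$ and $v\alpha$ lie in $L^2$, then so does $f\alpha$. Lemma \ref{dual} with $D=\{v\}$ therefore shows that
\begin{equation}\label{quot}
\frac{v-v(\lambda)}{z-\lambda}\in\E .
\end{equation}

We show by induction that $(z-\zeta)^{-j}\in\E$ for integers $1\le j\le k(\zeta)$. Assume this for all smaller positive exponents, and choose $v\in\E$ with $\ord_\zeta v\ge j$. By Lemma \ref{morera} there are $\lambda_l\in\Omega_\theta$ with $\lambda_l\to\zeta$ and $t_l=(\lambda_l-\zeta)^{j-1}v(\lambda_l)\to\infty$. The function
\[
\frac1{z-\lambda_l}\left(1-\frac{(\lambda_l-\zeta)^{j-1}}{(z-\zeta)^{j-1}}\right)
\]
is a linear combination of the $(z-\zeta)^{-i}$ with $1\le i<j$, so it lies in $\E$. Multiply it by $v(\lambda_l)$, add \eqref{quot} with $\lambda=\lambda_l$, and divide by $-t_l$. We obtain
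\[
\frac1{z-\lambda_l}\left(\frac1{(z-\zeta)^{j-1}}-\frac v{t_l}\right)\in\E .
\]
Now $(z-\lambda_l)^{-1}\to(z-\zeta)^{-1}$ in $L^{1/2}$, and $\log L$ is a topological algebra. So these functions converge in $\log L$ to $(z-\zeta)^{-j}$, which completes the induction.

Finally let distinct points $\zeta_l\in F$ converge to $\zeta$. By partial fractions $\prod_{i=1}^j(z-\zeta_{l+i})^{-1}\in\E$. Letting $l\to\infty$ gives $(z-\zeta)^{-j}\in\E$ for every $j$. Hence $k(\zeta)=\infty$, and in particular $F$ is closed.
\end{proof}

\subsection{Estimates on a sawtooth region}
In this subsection $F\subseteq\T$ is any non-empty closed set, $|\cdot|$ applied to a subset of $\T$ is its length, and
\[
S(F)=\{z\in\D:\ \dist(z,F)\le2(1-|z|)\}.
\]

\begin{lem}\label{majorant}
Let $u\in L^1$ be non-negative. There is $R\in N^+$ such that
\begin{enumerate}
\item $\log|R|\ge\Po[u]$ on $S(F)$,
\item $R$ is a limit in $N^+$ of rational functions that have all their poles in $F$ and equal $1$ at infinity.
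\end{enumerate}
\end{lem}
\begin{proof}
Cut each component of $\T\setminus F$, of length $\ell$ say, at the points whose distance along it from an endpoint is $2^{-j}\ell$, $j\ge1$. This divides $\T\setminus F$ into arcs $J$, each at arc distance $|J|$ from $F$. Let $u_J$ be the mean of $u$ over $J$. Define $u_1=u_J$ on each $J$, and $u_1=u$ on $F$.

If $z\in S(F)$ and $t,t'\in J$, then $\dist(t,F)\le|t-z|+2(1-|z|)\le3|t-z|$. So
\[
|t-t'|\le|J|\le\tfrac\pi2\dist(t,F)\le5|t-z|,
\]
and $|t'-z|\le6|t-z|$. The Poisson kernel at $z$ thus varies by a factor of at most $36$ on $J$, which gives
\begin{equation}\label{whitney}
\Po[u]\le36\,\Po[u_1]\quad\text{on }S(F).
\end{equation}

Next we find countably many pairs $(\zeta_i,\eta_i)\in F\times(0,\infty)$, repetitions allowed, with
\begin{equation}\label{cover}
\sum_i\eta_i<\infty,\qquad u_1(t)\le\#\{i:|t-\zeta_i|\le\eta_i\}\quad\text{for a.e. }t\in\T .
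\end{equation}
For each $J$, take a point $\zeta_J\in F$ nearest to $J$, and include the pair $(\zeta_J,2|J|)$ exactly $\lceil u_J\rceil$ times. This accounts for $t\notin F$, and contributes at most $2\sum_J(u_J+1)|J|<\infty$ to the sum. For each integer $j\ge0$, cover $\{t\in F:u(t)>j\}$ by arcs that meet $F$ and have total length at most $|\{u>j\}|+2^{-j}$. For each such arc include the pair formed by one of its points in $F$ and its length. This accounts for $t\in F$, and the contribution is finite because $u\in L^1$.

Put
\[
R_i(z)=1+\frac{\eta_i}{1-\ol{\zeta_i}z}.
\]
Then $\operatorname{Re}R_i>1$ in $\D$, so $R_i$ is outer, and $\int\log|R_i|\,dm=\log R_i(0)\le\eta_i$. On $\T$,
\[
|R_i|^2=1+\eta_i+\frac{\eta_i^2}{|z-\zeta_i|^2}.
\]
By \eqref{cover}, the function $\omega=\sum_i\log|R_i|$ is integrable and satisfies $\omega\ge\frac12(\log2)\,u_1$. Let $R_0$ be the outer function with $\log|R_0|=\omega$ and $R_0(0)>0$. The quotients $Q_l=R_1\cdots R_l/R_0$ are bounded by $1$, and $Q_l(0)\to1$. So $Q_l\to1$ in $H^2$, and $R_1\cdots R_l=Q_lR_0\to R_0$ in $N^+$. By \eqref{whitney}, $R=R_0^M$ has both properties for any integer $M\ge72/\log2$.
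\end{proof}

The second estimate is a uniqueness theorem of Phragm\'en--Lindel\"of type.

\begin{lem}\label{PL}
Suppose $h$ and $h_1=\ol{zh}$ both lie in $N^+$, and $\ord_\zeta h=0$ for all $\zeta\in\T\setminus F$. If there is a non-negative $w\in L^1$ with $|h|^2\le\Po[w]$ and $|h_1|^2\le\Po[w]$ on $S(F)$, then $h=0$.
\end{lem}
\begin{proof}
As $H^1\cap\ol{H^1_0}=\{0\}$, it is enough to show that $h\in L^1$. Radial limits give $|h|^2\le w$ a.e.\ on $F$. Let $w^*(\xi)=\sup_{0\le t<1}\Po[w](t\xi)$. This maximal function is in weak $L^1$, so $\sqrt{w^*}\in L^1$. It therefore suffices to prove, for each component $J=\{e^{ix}:a<x<b\}$ of $\T\setminus F$, that
\begin{equation}\label{gap}
\int_J|h|\,dm\le C\int_J\sqrt{w^*}\,dm .
\end{equation}
Here and below $C$ denotes absolute constants. Put $\ell=b-a\le2\pi$ and $w_J=\inf_Jw^*$.

Extend $h$ by \eqref{pseudo} with $\theta=1$. The function $\varphi(\tau)=h(e^{i\tau})$, $\tau=x+iy$, is analytic in the strip $a<x<b$. For $y\neq0$, $|\varphi(\tau)|$ is at most the larger of $|h|$ and $|h_1|$ at the point $e^{ix-|y|}$. So by \eqref{smirnov}
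\begin{equation}\label{means}
\int_a^b\log^+|\varphi(x+iy)|\,dx\le2\pi\rho(h,0)\qquad(y\ne0).
\end{equation}
Let $\Delta$ be the closed square $\{x+iy:|y|\le\min(x-a,b-x)\}$. For $\tau\in\Delta\setminus\{a,b\}$ put $\delta=\min(|\tau-a|,|\tau-b|)$. The disc of radius $\delta/2$ about $\tau$ lies in the strip. The area mean value inequality and \eqref{means} give
\begin{equation}\label{growth}
\log^+|\varphi(\tau)|\le8\rho(h,0)/\delta .
\end{equation}

Now let $\tau\in\partial\Delta\setminus\{a,b\}$ and $z=e^{ix-|y|}$. Then $z\in S(F)$, since
\[
\dist(z,F)\le(1-|z|)+|y|e^{-|y|}\le2(1-|z|).
\]
Let $\xi\in J$ and $z_0=e^{-\ell}\xi$. Then $1-|z|$ is comparable to $|y|$, $1-|z_0|$ is comparable to $\ell$, and $|z-z_0|\le2\ell$. So the ratio of the Poisson kernels at $z$ and $z_0$ is at most
\[
\frac{1-|z|^2}{1-|z_0|^2}\left(1+\frac{|z-z_0|}{1-|z|}\right)^2\le\frac{C\ell}{|y|}.
\]
Hence $|\varphi(\tau)|^2\le\Po[w](z)\le C\ell w_J/|y|$. Since $|\tau-a||b-\tau|\le\sqrt2\,|y|\ell$ on $\partial\Delta$, the function
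\[
\psi(\tau)=(\tau-a)^{1/2}(b-\tau)^{1/2}\varphi(\tau)
\]
satisfies $|\psi|\le C\ell\sqrt{w_J}$ on $\partial\Delta\setminus\{a,b\}$.

In $\Delta$ the arguments of $\tau-a$ and $b-\tau$ lie in $[-\pi/4,\pi/4]$. So for $\varepsilon>0$ the function
\[
\psi(\tau)\exp\big(-\varepsilon(\tau-a)^{-3/2}-\varepsilon(b-\tau)^{-3/2}\big)
\]
has modulus at most $|\psi|$, and by \eqref{growth} it tends to $0$ at $a$ and $b$. Applying the maximum principle and letting $\varepsilon\to0$ gives $|\psi|\le C\ell\sqrt{w_J}$ on $(a,b)$. Therefore
\[
\int_a^b|h(e^{ix})|\,dx\le C\ell\sqrt{w_J}\int_a^b\frac{dx}{\sqrt{(x-a)(b-x)}}=C\pi\ell\sqrt{w_J},
\]
and \eqref{gap} follows.
\end{proof}

\subsection{Proof of Theorem \ref{alek}}
\begin{proof}
One direction is Lemma \ref{closed}. For the other, let $\E\ne N^+$ be a closed $B$ invariant subspace with parameters $(\theta,F,k)$. By Lemma \ref{param} we need only show that $\E(\theta,F,k)\subseteq\E$. Suppose that $f\in\E(\theta,F,k)\setminus\E$.

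The set $F_\infty=\{\zeta:k(\zeta)=\infty\}$ is closed, and $F\setminus F_\infty$ is countable because its points are isolated in $F$. If $F_\infty\ne\emptyset$, let $R$ be given by Lemma \ref{majorant} for the set $F_\infty$ and the function $u=\log^+|f|=\log^+|f^\sharp|$. By \eqref{smirnov},
\begin{equation}\label{dom}
|f|\le|R|\quad\text{and}\quad|f^\sharp|\le|R|\quad\text{on }S(F_\infty).
\end{equation}
By Lemma \ref{param} and partial fractions, $\E$ contains every rational function that vanishes at infinity and has all its poles in $F_\infty$. So $R-1\in\E$. If $F_\infty=\emptyset$, put $R=1$.

Take $\alpha$ and $\gamma$ from Lemma \ref{dual}, applied with
\[
D=\{R-1\}\cup\{(z-\zeta)^{-k(\zeta)}:\zeta\in F\setminus F_\infty\}.
\]
Then $R\alpha,R\gamma\in H^2$. For every $\zeta\in\T\setminus F_\infty$ we have $(z-\zeta)^{-k(\zeta)}\alpha\in L^2$ and $\ord_\zeta f\le k(\zeta)$, so $f\alpha$ is square integrable on an arc about $\zeta$. If $F_\infty=\emptyset$, compactness gives $f\alpha\in L^2$, contrary to Lemma \ref{dual}. So we may assume $F_\infty\ne\emptyset$.

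By statement 1 of Lemma \ref{dual} we can write $f\alpha+\ol{z^2f^\sharp\gamma}=q_1+\ol{zq_2}$ with $q_1,q_2\in H^2$. Then
\[
h=f\alpha-q_1\in N^+,\qquad h_1=\ol{zh}=q_2-zf^\sharp\gamma\in N^+ .
\]
The function $h$ is locally integrable on $\T\setminus F_\infty$, so $\ord_\zeta h=0$ there by Lemma \ref{morera}. On $S(F_\infty)$, \eqref{dom} gives $|h|\le|R\alpha|+|q_1|$ and $|h_1|\le|R\gamma|+|q_2|$. The four functions on the right lie in $H^2$, so Lemma \ref{PL} applies with
\[
w=2\big(|R\alpha|^2+|R\gamma|^2+|q_1|^2+|q_2|^2\big).
\]
Hence $h=0$ and $f\alpha=q_1\in L^2$, again contrary to Lemma \ref{dual}. Thus $\E=\E(\theta,F,k)$.

Finally let $(\theta,F,k)$ be any admissible triple, and let $\E$ be a closed $B$ invariant subspace of $\E(\theta,F,k)$ that contains the functions \eqref{gens}. Then $\sup_{v\in\E}\ord_\zeta v=k(\zeta)$ for all $\zeta$, and $\theta\in\I(\E)$. If $\theta$ is not constant, then $1-\ol{\theta(0)}\theta$ is outer, and \eqref{sharps} gives $\I(\E)\subseteq\I(\{B\theta\})=\theta N^+$. So in all cases $\E$ has parameters $(\theta,F,k)$. Taking $\E=\E(\theta,F,k)$ proves uniqueness. Taking for $\E$ the closed span of \eqref{gens}, which is $B$ invariant, proves the last assertion.
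\end{proof}

\section{Minimal kernel of a subset of $H^p$}
We finish by combining the two descriptions. A scalar minimal kernel retains the parameter $\theta$ of an invariant subspace and forgets $F$ and $k$. For sets with two elements this is \cite[Theorems 4.4 and 4.8]{OL}.

\begin{cor}
Let $E\subseteq H^p$ contain a function $\phi\ne0$, and let $\E$ be the closed $B$ invariant subspace of $N^+$ generated by $X=\{f/\phi^o:f\in E\}$. If $\E=N^+$ then $\kmin(E)=H^p$. If $\E=\E(\theta,F,k)$ then
\[
\kmin(E)=\phi^o\,\theta^*(N^+)\cap H^p=\ker T_{\ol{\theta\phi^o}/\phi^o}.
\]
\end{cor}
\begin{proof}
For each inner $\vartheta$ the space $\vartheta^*(N^+)$ is proper, closed and $B$ invariant. So $\I(X)=\I(\E)$, and this ideal is $\{0\}$ in the first case and $\theta N^+$ in the second. Take $\Phi=\phi$ in \eqref{module}. Since $\phi^i\in X$, every element of $\I(X)$ is divisible by $z\phi^i$, and comparing the definitions gives $\I(X)=z\phi^i\M$. Thus $s=0$ in the first case, and $\Theta=\theta\,\ol{z\phi^i}$ in the second. Now apply \eqref{formula}.
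\end{proof}

\begin{rem}
Theorem \ref{alek} concerns scalar functions. We have not described the closed $B$ invariant subspaces of $(N^+)^n$ for $n\ge2$, and Theorems \ref{main} and \ref{count} do not require such a description.
\end{rem}

\end{document}
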